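\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\X}{{\rm X}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\Ur}{{\rm U}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\g}{\mathfrak{g}}
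\newcommand{\hg}{\mathfrak{h}}
\newcommand{\kg}{\mathfrak{k}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\se}{\mathfrak{s}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\oa}{\mathfrak{o}}
\newcommand{\spa}{\mathfrak{sp}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\st}{{\rm st}}
\newcommand{\op}{{\rm op}}
\newcommand{\bi}{\bar{\imath}}
\newcommand{\bj}{\bar{\jmath}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{\Large\bf Gelfand--Kirillov dimensions of representations\\
of the orthosymplectic super-Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the Gelfand--Kirillov dimension of every irreducible highest weight representation of the Yangian for the Lie superalgebra $\osp_{N|2m}$. It is finite exactly when the ratios of the components of the highest weight are rational functions. It is then a sum of two integers, which count the steps of a bracketing procedure applied to the highest weights for two parity sequences. The finite-dimensionality criteria in types $B(n,m)$ and $D(n,m)$ correspond to the value zero. We also describe all values which occur and give a closed formula for a class of linear highest weights.
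\end{abstract}

\section{Introduction}\label{sec:int}

Molev \cite[Thm~3.7]{m:rd} found conditions which the highest weight $\la(u)$ must satisfy if the irreducible representation $L(\la(u))$ of the Yangian of type $D(n,m)$ is finite-dimensional. He conjectured their sufficiency and verified it for linear highest weights. This conjecture and its type $B(n,m)$ version, due to Molev and Ragoucy \cite{mr:rb}, were recently proved by Huang and Lu \cite{hl:fd}. These results do not tell how large $L(\la(u))$ is when the conditions fail. Here we answer this question for all Lie superalgebras $\osp_{N|2m}$ with $N,m\ge1$ and all highest weights.

If the ratios of the components of $\la(u)$ are not all rational, then the Gelfand--Kirillov dimension of $L(\la(u))$ is infinite. Otherwise we write the poles and zeros of these ratios as opening and closing brackets, and remove the unmatched poles one at a time by an explicit rule (Definition~\ref{def:step}). This takes $\de_{\oa}$ steps on the orthogonal part of the highest weight for the parity sequence $1\dots10\dots0$. After odd reflections, it takes $\de_{\spa}$ steps on the symplectic part of the highest weight for $0\dots01\dots1$. Our main result (Theorem~\ref{thm:main}) is the formula
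\[
\GK L(\la(u))=\de_{\oa}+\de_{\spa}.
\]
The conditions of \cite{m:rd} and \cite{mr:rb} say that $\de_{\oa}=\de_{\spa}=0$. We also find all possible values of the dimension (Corollary~\ref{cor:values}). In type $D(n,m)$, for instance, the failure of any of the conditions forces the sharp bound $\GK L(\la(u))\ge\min\{m,2n-3\}$. Theorem~\ref{thm:linear} extends the criterion of \cite[Thm~4.1]{m:rd} for linear highest weights to a closed formula for the dimension.

There are two close precedents. For the Lie superalgebra $\osp_{N|2m}$ itself, Jiang \cite{j:gk} expressed the Gelfand--Kirillov dimension as a sum of contributions from two Borel subalgebras. For truncated shifted Yangians of simply-laced Lie algebras, the dimension can be read from Nakajima's monomial crystal \cite{n:ta}; see \cite{ktwwy}, \cite{l:co} and also \cite{kllpw}. Our steps are modelled on the operators of this crystal; cf.\ \cite{vv:rs} for non-simply-laced types. That theory rests on Coulomb branches and KLR-type algebras. We work directly with characters instead, which lets us pass through odd reflections, include the odd non-isotropic root, and separate the orthogonal and symplectic contributions.

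Our tools are the Yangian characters of Knight \cite{k:st}, a residue formula in the spirit of Negu\c{t} \cite{n:co}, and rational weights of arbitrary degree as in the theory of shifted Yangians \cite{hz:sy}. As in \cite{hl:fd}, we also use the passage to the current Lie superalgebra. The non-rational highest weights are treated in the Appendix.

\section{Definitions and preliminaries}\label{sec:def}

Fix $N,m\ge1$ and put $n=\lfloor N/2\rfloor$, $r=m+n$ and $\g=\osp_{N|2m}$. A {\em parity sequence} is a word $\se=\bar1\dots\bar r$ with $m$ ones and $n$ zeros. Two of them play a special role:
\[
\se^{\st}=1\dots1\,0\dots0\qquad\text{and}\qquad\se^{\op}=0\dots0\,1\dots1.
\]
Set $i'=N+2m+1-i$ and $\overline{i'}=\bi$, with $\overline{r+1}=0$ for odd $N$. Let $\theta_i=-1$ if $i>r$ and $\bi=1$, and $\theta_i=1$ otherwise. The {\em extended Yangian} $\X=\X(\osp_{N|2m})$ of \cite{aacfr} is the superalgebra generated by the coefficients of the series $t_{ij}(u)=\de_{ij}+\sum_{k\ge1}t_{ij}^{(k)}u^{-k}$ of parity $\bi+\bj$, where $1\le i,j\le1'$. With the sign conventions of \cite[Sec.~2]{m:rd}, the matrix $T(u)=[t_{ij}(u)]$ is subject to the relation $R(u-v)T_1(u)T_2(v)=T_2(v)T_1(u)R(u-v)$, where
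\[
R(u)=1-\frac1u\sum_{i,j}e_{ij}\otimes e_{ji}(-1)^{\bj}
+\frac{1}{u-N/2+m+1}\sum_{i,j}e_{ij}\otimes e_{i'j'}(-1)^{\bi\bj}\theta_i\theta_j.
\]
The coproduct is $t_{ij}(u)\mapsto\sum_kt_{ik}(u)\otimes t_{kj}(u)$. We identify the algebras for different parity sequences by permuting the indices, keeping the order among the even and among the odd indices in $\{1,\dots,r\}$.

The algebra $\X$ contains $\Ur(\g)$, and the adjoint action of $\g$ on $\X$ is locally finite. For the filtration $\deg t_{ij}^{(k)}=k-1$, the algebra $\gr\X$ is the tensor product of $\Ur(\g[z])$ and a central polynomial algebra \cite[Sec.~3]{ft:oy}.

The dual $\hg^*$ of the Cartan subalgebra of $\g$ has a basis $\ve_1,\dots,\ve_r$ with $(\ve_i,\ve_j)=(-1)^{\bi}\de_{ij}$. The vectors with $\bi=0$ span a subspace $\hg^*_{\oa}$ and those with $\bi=1$ span $\hg^*_{\spa}$, in accordance with $\g_{\bar0}=\oa_N\oplus\spa_{2m}$. Put $\ve_{r+1}=-\ve_r$ for even $N$ and $\ve_{r+1}=0$ for odd $N$. To each {\em node} $i\in I=\{1,\dots,r\}$ attach the pair $(k,l)=(i,i+1)$, except that $(k,l)=(r-1,r+1)$ if $i=r$, $N$ is even and $\bar r=0$. The simple roots $\al_i=\ve_k-\ve_l$ form a basis of $\hg^*$, so the matrix of the integers $b_{ij}=(\al_i,\al_j)$ is invertible. We write $Q_+$ for the set of sums of simple roots and $\hgt\be$ for the number of summands in $\be\in Q_+$. Set
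\[
c_i=\tfrac12\big((-1)^{\bar1}+\dots+(-1)^{\bi}\big),
\qquad\text{except that}\quad c_r=c_{r-1}-\bar r\quad\text{for even }N.
\]

Let $T(u)=F(u)H(u)E(u)$ be the Gauss decomposition, with the entries $f_{lk}(u)$, $h_k(u)$ and $e_{kl}(u)$. For the node $i$ with the pair $(k,l)$ write
\begin{gather*}
\ka_i(u)=h_k(u-c_i)^{-1}h_l(u-c_i)=1+\sum_{s\ge0}\ka_{i,s}u^{-s-1},\\
e_{kl}(u-c_i)=\sum_{s\ge0}e_{i,s}u^{-s-1},\qquad
f_{lk}(u-c_i)=\sum_{s\ge0}f_{i,s}u^{-s-1}.
\end{gather*}
We need the following part of the Drinfeld-type presentation \cite[Secs~4 and~6]{ft:oy}; see also \cite{m:dt} and \cite{mr:gg}. The coefficients of the series $h_k(u)$ generate a commutative subalgebra $\X^0$. The elements $e_{i,s}$ and $f_{i,s}$ have the weights $\al_i$ and $-\al_i$. They generate subalgebras $\X^+$ and $\X^-$ which contain all coefficients of $E(u)$ and $F(u)$, respectively, and $\X=\X^-\X^0\X^+$. After rescaling the $e_{i,s}$ by a nonzero constant depending on $i$, we have
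\begin{equation}\label{rel}
[e_{i,s},f_{j,t}]=\de_{ij}\,\ka_{i,s+t},\qquad
\ka_i(u)\,f_j[v(x)]=f_j[\ga_{ij}(u-x)\,v(x)]\,\ka_i(u).
\end{equation}
Here $f_j[\,\cdot\,]$ is the linear map $x^t\mapsto f_{j,t}$ on $\CC[x]$, rational functions are expanded in $u^{-1}$, and
\[
\ga_{ij}(u)=\frac{u+b_{ij}/2}{u-b_{ij}/2},
\qquad\text{except that}\quad
\ga_{rr}(u)=\frac{(u-1)(u+1/2)}{(u+1)(u-1/2)}
\]
if $N$ is odd and $\bar r=1$. The exception is the only case of an odd non-isotropic simple root; see \cite[Sec.~4]{mr:gg}.

For any tuple $\la(u)=(\la_1(u),\dots,\la_{r+1}(u))$ of series in $1+u^{-1}\CC[[u^{-1}]]$ there is an irreducible representation $L=L(\la(u))$ with a {\em highest vector} $\xi$. This means that $t_{ij}(u)\xi=0$ for $i<j$ and $t_{ii}(u)\xi=\la_i(u)\xi$ for $i\le r+1$. We have $e_{i,s}\xi=0$ and $\ka_i(u)\xi=\psi_i(u)\xi$, where
\begin{equation}\label{psi}
\psi_i(u)=\la_l(u-c_i)/\la_k(u-c_i),\qquad i\in I.
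\end{equation}
Every tuple $\psi=(\psi_i(u))_{i\in I}$ of series with constant term $1$ arises in this way. For $\be\in Q_+$, let $L_\be$ be the weight space whose weight is that of $\xi$ minus $\be$. The {\em Gelfand--Kirillov dimension} is
\[
\GK L=\sup_V\,\limsup_{K\to\infty}\frac{\log\dim V^K\xi}{\log K},
\]
where $V$ runs over the finite-dimensional subspaces of $\X$ containing $1$.

\section{Highest weight representations}\label{sec:hw}

\subsection{Rational weights and their characters}

A {\em rational weight} is a tuple $\psi=(\psi_i(u))_{i\in I}$ of ratios of monic polynomials. Such tuples are multiplied componentwise. The {\em degree} of $\psi$ is the linear function on $\hg^*$ with $\al_i\mapsto\deg\psi_i$, and $\psi$ is {\em balanced} if its degree is zero. Only balanced weights come from $\X$-modules by \eqref{psi}, but we will need characters for all rational weights.

Let $\Fc$ be the free algebra on the symbols $f_{i,s}$. Identify $f_{i_1,s_1}\dots f_{i_k,s_k}$ with the monomial $x_1^{s_1}\dots x_k^{s_k}$ attached to the word $i_1\dots i_k$. The component $\Fc_\be$ of weight $-\be$ is then a direct sum of copies of $\CC[x_1,\dots,x_k]$, one for each word with $\al_{i_1}+\dots+\al_{i_k}=\be$. For polynomials $v$ and $w$ attached to such words $i_1\dots i_k$ and $j_1\dots j_k$, put
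\begin{equation}\label{form}
B_\psi(w,v)=\sum_\si\pm\oint w(x_{\si(1)},\dots,x_{\si(k)})\,v(x_1,\dots,x_k)
\prod_s\psi_{i_s}(x_s)\!\!\prod_{\substack{s<t\\ \si^{-1}(s)<\si^{-1}(t)}}\!\!\ga_{i_si_t}(x_s-x_t).
\end{equation}
The sum is over the permutations with $i_{\si(l)}=j_l$ for all $l$. The sign contains a factor $-1$ for each pair $s<t$ with $\si^{-1}(s)>\si^{-1}(t)$ and both roots $\al_{i_s},\al_{i_t}$ odd. The symbol $\oint$ takes the coefficient of $(x_1\dots x_k)^{-1}$ in the expansion in the region $|x_1|\gg\dots\gg|x_k|\gg0$. Define
\[
L_\be(\psi)=\Fc_\be/\{v\mid B_\psi(\Fc_\be,v)=0\}.
\]

If $\psi$ is given by \eqref{psi}, then moving the elements $e_{j,s}$ to the right by \eqref{rel} gives
\begin{equation}\label{matel}
e_{j_k,s_k}\dots e_{j_1,s_1}\,v\,\xi=B_\psi(x_1^{s_1}\dots x_k^{s_k},v)\,\xi.
\end{equation}
The summand for $\si$ appears when $e_{j_l,s_l}$ is contracted with the factor in position $\si(l)$. A vector of $L_\be$ which is annihilated by all these products generates a proper submodule and so is zero. Hence $L_\be(\psi)=L_\be$ in this case.

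In the copy for the word $i_1\dots i_k$, assign the variable $x_s$ to the node $i_s$. Then $\Fc_\be$ is a module over the algebra $\La_\be$ of polynomials which are symmetric in the variables of each node. We have $B_\psi(yw,v)=B_\psi(w,yv)$ for $y\in\La_\be$, so $\La_\be$ acts on $L_\be(\psi)$.

Call a pair $(i,a)\in I\times\CC$ a {\em box}, and a finite multiset $D$ of boxes a {\em configuration}. Its size is $|D|$ and its weight is $\sum_{(i,a)\in D}\al_i$. The homomorphisms $\La_\be\to\CC$ are the evaluations at the configurations $D$ of weight $\be$. Let $M(\psi,D)$ be the dimension of the corresponding generalized eigenspace in $L_\be(\psi)$, and set
\[
\chi(\psi)=\sum_DM(\psi,D)\,q^D,\qquad \ch(\psi)=\sum_\be\dim L_\be(\psi)\,e^{-\be},
\]
where $q^Dq^{D'}=q^{D+D'}$. Inequalities between such series are coefficientwise. For a set $\Om$ of boxes, the {\em restriction} $\chi|_\Om$ keeps the terms all of whose boxes lie in $\Om$.

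\begin{lem}\label{lem:local}
\textup{(i)} The spaces $L_\be(\psi)$ are finite-dimensional. If $M(\psi,D)\ne0$ and $(i,a)\in D$, then $a-z\in\frac12\ZZ$ and $|a-z|\le2|D|$ for a pole $z$ of some component of $\psi$.

\textup{(ii)} If $G$ is a tuple of monic polynomials, then $\chi(G)=1$ and $\chi(\psi G)\le\chi(\psi)$.

\textup{(iii)} The restriction $\chi(\psi)|_\Om$ depends only on the orders of the functions $\psi_i$ at the points $a$ with $(i,a)\in\Om$.
\end{lem}

\begin{proof}
Evaluate a summand of \eqref{form} by residues in $x_k,x_{k-1},\dots,x_1$, in this order. The poles in $x_s$ inside its contour are poles of $\psi_{i_s}$, or points already chosen for some $x_t$ with $t>s$, shifted by a pole of $\ga_{i_si_t}$. These shifts lie in $\frac12\ZZ\cap[-2,2]$. So there is a polynomial $\pi(x)$ such that the summand vanishes whenever the product of $v$ and the permuted $w$ is divisible by some $\pi(x_s)$. The roots of $\pi$ differ from poles of $\psi$ by elements of $\frac12\ZZ\cap[-2k,2k]$. This proves (i), and hence $\chi(G)=1$.

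Put $y=\prod_sG_{i_s}(x_s)\in\La_\be$. Then $B_{\psi G}(w,v)=B_\psi(w,yv)$, so $L_\be(\psi G)\cong yL_\be(\psi)$ as $\La_\be$-modules. Thus $M(\psi G,D)\le M(\psi,D)$, with equality if $y$ does not vanish at $D$. This gives (ii) and (iii).
\end{proof}

Let $\ga_D$ be the balanced weight with the $j$-th component $\prod_{(i,a)\in D}\ga_{ji}(u-a)$. Call a series {\em $\psi$-positive} if it has the form
\begin{equation}\label{pos}
\sum_Dn_D\,q^D\chi(\psi\ga_D),\qquad n_D\in\ZZ_+.
\end{equation}
Each character has constant term $1$. Therefore the restriction of \eqref{pos} to $\Om$ determines the coefficients $n_D$ for all $D$ with boxes in $\Om$.

\begin{prop}\label{prop:pos}
If $\psi=\psi^1\dots\psi^k$ is a product of rational weights, then $\chi(\psi^1)\dots\chi(\psi^k)$ is $\psi$-positive, with $n_\varnothing=1$.
\end{prop}

\begin{proof}
It is enough to take $k=2$. First note that $\ga_D$ determines $D$. Indeed, for $D\ne D'$ take the least $s\ge0$ for which the differences $p_i=\sum_{(i,a)\in D}a^s-\sum_{(i,a)\in D'}a^s$ are not all zero. The coefficient of $u^{-s-1}$ in the logarithm of the $j$-th component of $\ga_D/\ga_{D'}$ is $\sum_ib_{ji}p_i$, which is nonzero for some $j$. By \eqref{rel}, for balanced $\vp$ the number $M(\vp,D)$ is thus the multiplicity of the joint eigenvalue $\vp\ga_D$ of the series $\ka_i(u)$ in the irreducible module.

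Suppose that $\psi^1,\psi^2$ are balanced and take the tensor product of the corresponding modules. The coproduct of $T(u)$ is $F_{[1]}H_{[1]}(E_{[1]}F_{[2]})H_{[2]}E_{[2]}$, where the subscripts indicate the tensor factors. Its diagonal Gauss factor is $H_{[1]}H'H_{[2]}$, where $H'$ is the diagonal Gauss factor of $E_{[1]}F_{[2]}$. Every term of $H'-1$ strictly raises the weight in the first factor. Hence the joint eigenvalues of the $\ka_i(u)$ in the tensor product are counted by $\chi(\psi^1)\chi(\psi^2)$.

Any nonzero subquotient of the tensor product has a highest vector in a weight space of least height. By induction on the total dimension in heights at most $K$, the tensor product has a finite filtration whose factors are irreducible highest weight modules or vanish in these heights. This gives \eqref{pos}.

In general, let $\Om$ consist of all boxes $(i,a)$ with $a$ congruent modulo $\frac12\ZZ$ to a zero or pole of a component of $\psi^1$ or $\psi^2$. Make both weights balanced by adding zeros and poles outside $\Om$, and restrict the resulting identity to $\Om$. Lemma~\ref{lem:local} shows that this is the required identity.
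\end{proof}

Call two rational weights {\em separated} if no zero or pole of a component of one is congruent modulo $\frac12\ZZ$ to a zero or pole of a component of the other.

\begin{prop}\label{prop:sep}
If $\psi^1$ and $\psi^2$ are separated, then $\ch(\psi^1\psi^2)=\ch(\psi^1)\ch(\psi^2)$.
\end{prop}

\begin{proof}
The inequality $\le$ follows from Proposition~\ref{prop:pos}. Put $B=B_{\psi^1\psi^2}$ and fix $\be$. Take $\pi$ as in the proof of Lemma~\ref{lem:local}, for all words of length at most $\hgt\be$. Write $\pi=\pi_1\pi_2$, where the roots of $\pi_a$ are congruent to poles of $\psi^a$. Choose polynomials with $\tau_1+\tau_2=1$, $\pi_2\mid\tau_1$ and $\pi_1\mid\tau_2$. Let $\Fc^a\subset\Fc$ be spanned by the polynomials divisible by $\prod_s\tau_a(x_s)$. This product equals $1$ at every configuration occurring in $\chi(\psi^a)$ in the heights considered. So by Lemma~\ref{lem:local}, the rank of $B$ on $\Fc^a_{\be_a}$ is at least $\dim L_{\be_a}(\psi^a)$.

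For $v_a,w_a\in\Fc^a$ consider $B(w_2w_1,v_1v_2)$, with the products taken in $\Fc$. A summand of \eqref{form} vanishes if some variable carries both $\tau_1$ and $\tau_2$. In the remaining summands the variables of $w_a$ are those of $v_a$, and no factor $\ga_{ij}$ links the two groups. The value is therefore $\pm B(w_1,v_1)B(w_2,v_2)$ if the weights agree, and zero otherwise. The sign depends only on the weights. Summing the ranks over $\be=\be_1+\be_2$ gives the inequality $\ge$.
\end{proof}

The next lemma supplies the few characters that we need explicitly.

\begin{lem}\label{lem:chain}
Let $i\in I$ and let $a_k$ with $0\le k<l\le\infty$ be complex numbers such that $a_k\ne a_{k+1}$. For finite $k\le l$ put $D_k=\sum_{t<k}(i,a_t)$ and $\psi^k=\psi\ga_{D_k}$. Suppose that the poles of $\psi^k_i$ are simple and are precisely those of the points $a_{k-1},a_k$ which are defined. Then the restriction of $\chi(\psi)$ to $\{i\}\times\CC$ is $\sum_kq^{D_k}$. If all $\psi^k_j$ with $j\ne i$ are polynomials, then this sum equals $\chi(\psi)$.
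\end{lem}

\begin{proof}
Let $\rho_k\ne0$ be the residue of $\psi_i^k$ at $a_k$. On a space with the basis $\eta_k$ set
\[
\ka_j(u)\eta_k=\psi^k_j(u)\eta_k,\qquad f_{i,s}\eta_k=a_k^s\,\eta_{k+1},\qquad e_{i,s}\eta_{k+1}=\rho_ka_k^s\,\eta_k,
\]
and let all other actions of the $e_{j,s}$ and $f_{j,s}$ be zero. The residue of $\psi_i^{k+1}$ at $a_k$ is $\ga_{ii}(0)\rho_k$, where $\ga_{ii}(0)$ is $-1$ for even $\al_i$ and $1$ for odd $\al_i$. Hence \eqref{rel} holds at the node $i$, with $\ka_{j,s}$ understood as the coefficient of $u^{-s-1}$. Under the last assumption it holds at all nodes. So \eqref{matel} applies with $\xi=\eta_0$. A polynomial $v$ attached to the word $i\dots i$ of length $k$ sends $\eta_0$ to $v(a_{k-1},\dots,a_0)\eta_k$, and the claims follow.
\end{proof}

\subsection{Restriction to a line}\label{subsec:line}

Let $\al_i$ be non-isotropic. Put $d=d_i=b_{ii}/2$ if $\al_i$ is even, and $d=d_i=-1$ if it is odd. Define the rational weight $Z_{i,a}$ by
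\begin{equation}\label{Z}
(Z_{i,a})_j=\begin{cases}
(u-a)(u-a+d)&\text{if $j=i$ and $\al_i$ is even},\\
(u-a)(u-a+d)(u-a+d/2)^{-1}&\text{if $j=i$ and $\al_i$ is odd},\\
(u-a+d/2)^{-1}&\text{if $j\ne i$ and $b_{ij}=-d$},\\
(u-a)^{-1}(u-a+d)^{-1}&\text{if $j\ne i$ and $b_{ij}=-2d$},\\
1&\text{if $b_{ij}=0$}.
\end{cases}
\end{equation}
These are all the cases, and $\ga_{(i,a)}=Z_{i,a}Z_{i,a+d}^{-1}$. The degree of $Z_{i,a}$ is $(\,\cdot\,,\al_i)/d$, which is the coroot of the even root $\al_i$ or $2\al_i$.

A {\em line} at the node $i$ is a set $\ell=\{(i,a+kd)\mid k\in\ZZ\}$, ordered by $k$. When a line is fixed, we refer to its boxes by the integers $k$ and write $Z_k=Z_{i,a+kd}$. Let $\Psi_k$ have the $i$-th component $u-a-kd$ and all other components $1$. Let $[x,y)$ be the configuration of the boxes $x,\dots,y-1$, and set $S(x,y)=\sum_{k=x}^yq^{[x,k)}$, allowing $y=\infty$. For integers $x\le y$ we have
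\begin{equation}\label{split}
\ga_{[x,y)}=Z_xZ_y^{-1},\qquad S(x,\infty)=S(x,y)+q^{[x,y+1)}S(y+1,\infty).
\end{equation}

Go along $\ell$ in increasing order. Write an opening bracket for each pole of $\psi_i$ and a closing bracket for each zero, with multiplicities, and match the brackets in the usual way. We can then speak of matched and unmatched poles and zeros. All unmatched zeros precede all unmatched poles.

\begin{prop}\label{prop:line}
We have $\chi(\psi)|_\ell=\prod_xS(x,y(x))$. Here $x$ runs over the poles of $\psi_i$ on $\ell$, with multiplicities, and $y(x)$ is the matching zero, or $\infty$ if $x$ is unmatched. Moreover,
\begin{equation}\label{string}
\chi(\Psi_{x-1}Z_x^{-1})=S(x,\infty).
\end{equation}
\end{prop}

\begin{proof}
Formula \eqref{string} follows from Lemma~\ref{lem:chain}, since $\Psi_{x-1}Z_x^{-1}\ga_{[x,k)}=\Psi_{x-1}Z_k^{-1}$. It is an analogue of a character formula of Frenkel and Hernandez \cite{fh:sq}.

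The first claim involves only the words $i\dots i$. Let $\al_i$ be even. By rescaling the variables we may take $d=1$, and by Lemma~\ref{lem:local}(iii) we may take $\deg\psi_i=0$. We are then computing the character of an irreducible $\Y(\gl_2)$-module with $\la_2(u)/\la_1(u)=\psi_i(u)$. By Tarasov's theorem, in the form given in \cite[Prop.~3.3.2]{m:yc}, this module is the tensor product of the irreducible modules for linear fractions $(u-y)/(u-x)$. To form the fractions, one repeatedly pairs a pole $x$ and a zero $y$ with the least positive integer difference $y-x$, and pairs what is left arbitrarily. The pairs of the first kind are the matched brackets. Characters multiply, as in the proof of Proposition~\ref{prop:pos}. By Lemma~\ref{lem:chain}, a matched pair contributes $S(x,y)$ and any other pair contributes $S(x,\infty)$.

Now let $\al_i$ be odd. Denote by $B^\circ_\psi$ the form \eqref{form} for an even root with $d=-1$, so that $\ga_{ii}(u)$ is replaced by $(u-1)/(u+1)$ and all signs are $+$. Since
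\[
-\ga_{ii}(u)=\frac{u-1}{u+1}\cdot\frac{1/2+u}{1/2-u},
\]
a comparison of the summands gives
\[
B_\psi(w,y_-v)=\pm B^\circ_\psi(y_+w,v),\qquad y_\pm=\prod_{s<t}\big(\tfrac12\pm(x_s-x_t)\big).
\]
The quotient of $\Fc_\be$ by the right kernel of this form is isomorphic to the image of $y_-\Fc_\be$ in $L_\be(\psi)$, which contains $y_+y_-L_\be(\psi)$. The polynomial $y_+y_-$ is symmetric and does not vanish at any configuration $D$ on $\ell$. So the multiplicity of such $D$ in the quotient is $M(\psi,D)$. The same argument on the left identifies this multiplicity with the one for $B^\circ_\psi$, because the left and right quotients are dual $\La_\be$-modules. Thus the even case applies.
\end{proof}

\subsection{Odd reflections}\label{subsec:or}

Suppose that $i<r$ and $\bi\ne\overline{i+1}$, and let $\se'$ be obtained from $\se$ by swapping these two terms. Put $\al=\al_i$. The simple roots for $\se'$ are obtained by replacing $\al$ with $-\al$, and $\al_j$ with $\al_j+\al$ whenever $b_{ij}\ne0$. Write $\psi_i=P/Q$ with coprime monic polynomials and define the weight $\psi'$ for $\se'$ by
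\begin{equation}\label{odd}
\psi'_i(u)=\frac{Q(u)}{P(u)},\qquad
\psi'_j(u)=\psi_j(u)\,\frac{P(u+b_{ij}/2)}{Q(u-b_{ij}/2)}\quad\text{if }b_{ij}\ne0,
\end{equation}
keeping the other components. This transformation is involutive and preserves the degree.

For balanced weights, \eqref{odd} is the known rule for odd reflections \cite{m:or}, \cite{mr:rb}, \cite[Prop.~3.3]{m:rd}; see \cite[Props~3.3 and~3.5]{hl:fd} for its use with infinite-dimensional modules. To recall it, let $(\bi,\overline{i+1})=(1,0)$ and write $\la_i(u)=A(u)g(u)$ and $\la_{i+1}(u)=B(u)g(u)$, where $A$ and $B$ are coprime monic polynomials of degree $p$. The highest vector of $L$ for $\se'$ lies in $L_{p\al}$. The two components are replaced by $B(u+1)g(u)$ and $A(u+1)g(u)$. If $N$ is even and $i=r-1$, then $\la_{r+1}(u)$ is also multiplied by $B(u-1)/A(u)$. Substitution into \eqref{psi} gives \eqref{odd}.

\begin{prop}\label{prop:odd}
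For every rational weight $\psi$ we have
\[
(1+e^{\al})^{\deg P}\ch^{\se}(\psi)=(1+e^{-\al})^{\deg Q}\ch^{\se'}(\psi').
\]
\end{prop}

\begin{proof}
For balanced $\psi$ the claim reads $\ch^\se(\psi)=e^{-p\al}\ch^{\se'}(\psi')$, and holds by the above. Comparing the cones $Q_+$ for $\se$ and $\se'$, we see that both characters are then power series in the $e^{-\al_j}$ with $j\ne i$, whose coefficients are Laurent polynomials in $e^\al$. Such series form an integral domain.

If $\psi$ and $\vp$ are separated, then so are $\psi'$ and $\vp'$, and $(\psi\vp)'=\psi'\vp'$. We can always choose such $\vp$ with $\psi\vp$ balanced. By Proposition~\ref{prop:sep}, both sides of the claim therefore lie in this domain. Their ratio is multiplicative on separated pairs and equals $1$ on balanced weights. Hence it depends only on the degree of $\psi$, and does so multiplicatively.

It remains to take $\psi$ with one component $\psi_j=u-a$ and the others equal to $1$. For $j\ne i$ both sides equal $1$. For $j=i$, Lemma~\ref{lem:chain} with $l=1$ gives $\ch^{\se'}(\psi')=1+e^\al$, because the numbers $b_{ik}$ change sign under the reflection. So both sides equal $1+e^\al$.
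\end{proof}

Pass from $\se^\st$ to $\se^\op$ by moving the ones to the right, one at a time, beginning with the last. These $mn$ reflections define a degree-preserving bijection $\psi\mapsto\psi^\op$. By Proposition~\ref{prop:odd}, there is a finite sum $f$ of exponentials, depending on $\psi$, such that
\begin{equation}\label{compare}
\ch^\st(\psi)\le f\ch^\op(\psi^\op)\qquad\text{and}\qquad\ch^\op(\psi^\op)\le f\ch^\st(\psi).
\end{equation}

\section{Growth of representations}\label{sec:growth}

\subsection{Steps}

\begin{defin}\label{def:step}
Let $\al_i$ be non-isotropic. A {\em step} at the node $i$ is a transformation $\psi\to\psi Z_{i,a}$, where $(i,a)$ is the first unmatched pole of $\psi_i$ on some line. The weight $\psi$ is {\em $i$-dominant} if there is no such pole. Equivalently, $\psi_i(u)=G(u)P(u-d_i)/P(u)$ for some monic polynomials $G$ and $P$.
\end{defin}

If $x$ is the first unmatched pole on a line, then there is no pole at $x-1$. So the step turns the first unmatched opening bracket into a closing bracket at $x-1$. This is the last unmatched zero of the new weight, and the matched pairs do not change. Conversely, if $x-1$ is the last unmatched zero of $\psi_i$ on a line, then there is no zero at $x$, and $\psi Z_x^{-1}\to\psi$ is a step.

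\begin{lem}\label{lem:exch}
Let $\psi\to\psi^+=\psi Z_0$ and $\om\to\om^+=\om Z_c$ be steps on the same line $\ell$ at the node $i$, where $\om^+_i$ has no unmatched poles on $\ell$. Suppose that on $\ell$ the zeros and poles of $\om_i$ and $\om^+_i$ precede the box $-1$ and all zeros and poles of $\psi_i$. Then
\[
q^{[c,0)}\chi(\psi\,\om^+)\le\chi(\psi^+)\,\chi(\om).
\]
\end{lem}

\begin{proof}
Put $A=\chi(\psi^+)\chi(\om^+)|_\ell$. By Proposition~\ref{prop:line}, the restrictions to $\ell$ of the three series
\[
\chi(\psi^+)\chi(\om),\qquad\chi(\psi^+\Psi_{-1}^{-1})\chi(\om\Psi_{-1}),\qquad q^{[c,0)}\chi(\psi\om^+)
\]
are $AS(c,\infty)$, $AS(c,-1)$ and $q^{[c,0)}AS(0,\infty)$. By \eqref{split}, the first restriction is the sum of the other two. The first two series are $\psi^+\om$-positive by Proposition~\ref{prop:pos}, while $\psi\om^+=\psi^+\om\ga_{[c,0)}$. Hence $n_{[c,0)}\ge1$ in the expansion \eqref{pos} of the first series.
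\end{proof}

For $J\subset I$ and $p\in\ZZ_+$, let $g^{J,p}_\psi(K)$ be the sum of $M(\psi,D)$ over all $D$ with $|D|\le K$ which have at most $p$ boxes at the nodes outside $J$. For $J=I$ we get
\[
g_\psi(K)=\sum_{\hgt\be\le K}\dim L_\be(\psi).
\]
For functions of a positive integer $K$, write $g\preceq g'$ if $g(K)\le Cg'(CK)$ for some positive integer $C$. Write $g\asymp g'$ if also $g'\preceq g$. On each cone $Q_+$ the height is comparable to a fixed norm, so \eqref{compare} gives $g_\psi\asymp g_{\psi^\op}$.

\begin{prop}\label{prop:step}
If $\psi\to\psi^+$ is a step at a node $i\in J$, then $g_\psi^{J,p}(K)\asymp K\,g_{\psi^+}^{J,p}(K)$.
\end{prop}

\begin{proof}
We omit $J$ and $p$, since only boxes at the node $i$ will be added or removed. Let $\psi^+=\psi Z_0$ on the line $\ell$.

For the upper bound take $c=-CK$ and $\om=\Psi_{c-1}Z_c^{-1}$, so that $\om^+=\Psi_{c-1}$. By Lemma~\ref{lem:local}(i), we can choose $C$ independent of $K$ such that Lemma~\ref{lem:exch} applies and the box $c-1$ occurs in no term of $\chi(\psi)$ of size at most $K$. For each such term $q^D$, Lemmas~\ref{lem:local}(iii) and~\ref{lem:exch} together with \eqref{string} give
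\[
M(\psi,D)=M(\psi\om^+,D)\le\sum M(\psi^+,D'),
\]
summed over the pairs $(D',k)$ with $D'+[c,k)=D+[c,0)$. Such a pair determines $D$ and satisfies $c\le k\le K$ and $|D'|\le K+|c|$. Therefore
\begin{equation}\label{upper}
g_\psi(K)\preceq K\,g_{\psi^+}(K).
\end{equation}

For the lower bound let $x_1\le\dots\le x_t$ be the unmatched poles on $\ell$. Then $t$ successive steps on $\ell$ lead from $\psi$ through $\psi^+$ to $\psi^\sharp=\psi Z_{x_1}\dots Z_{x_t}$. Take a large constant $C$ and any integers $CK<y_1\le\dots\le y_t\le(C+1)K$. Put
\[
G=\prod_s\Psi_{y_s},\qquad\vp^s=\Psi_{x_s}^{-1}\Psi_{y_s},\qquad E_s=[x_s,y_s+1),\qquad E=\sum_sE_s.
\]
The series $\chi(\psi)=\chi(\psi)\chi(G)$ is $\psi G$-positive. By Proposition~\ref{prop:line} and \eqref{split}, it has the same restriction to $\ell$ as
\[
\chi(\psi\Psi_{x_1}\dots\Psi_{x_t})\prod_{s=1}^t\big(\chi(\vp^s)+q^{E_s}\chi(\vp^s\ga_{E_s})\big).
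\]
Expand this product. Each of the $2^t$ terms is $\psi G$-positive by Proposition~\ref{prop:pos}, and the term containing all $q^{E_s}$ has $n_E=1$. Hence $n_E\ge1$ for $\chi(\psi)$, which means that
\[
q^E\,\chi\Big(\psi^\sharp\prod_s\Psi_{y_s}Z_{y_s+1}^{-1}\Big)\le\chi(\psi).
\]
Consider a term $q^D$ of $\chi(\psi^\sharp)$ with $|D|\le K$. If $C$ is large, then by Lemma~\ref{lem:local}(i) its boxes avoid the zeros and poles of the last product and the boxes $k>CK$ of $\ell$. So $M(\psi^\sharp,D)\le M(\psi,D+E)$, and $D+E$ determines both $D$ and $y_1,\dots,y_t$. There are at least $K^t/t!$ choices of the $y_s$, and $|D+E|=O(K)$. Combining this with \eqref{upper}, we get
\[
K^tg_{\psi^\sharp}(K)\preceq g_\psi(K)\preceq K\,g_{\psi^+}(K)\preceq K^tg_{\psi^\sharp}(K).\qedhere
\]
\end{proof}

\subsection{The orthogonal and symplectic depths}

Let $\psi$ be balanced and let $L$ be a corresponding irreducible module. Applying the filtration of $\X$ to $\xi$ gives a graded $\g[z]$-module $\gr L$ with the same weight multiplicities as $L$. It is generated by the image $\bar\xi$ of $\xi$ under $\n^-[z]$, where $\n^-$ is spanned by the negative root vectors. Since the weight spaces are finite-dimensional, $z^k\n^-[z]$ annihilates $\bar\xi$ for some $k$. This ideal of $\n^-[z]$ then annihilates all of $\gr L$. Thus $\gr L=\Ur(\ag)\bar\xi$ for the finite-dimensional Lie superalgebra $\ag=\n^-[z]/z^k\n^-[z]$. Its even part is a direct sum $\ag_{\oa}\oplus\ag_{\spa}$ of commuting subalgebras coming from $\oa_N$ and $\spa_{2m}$. Hence
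\begin{equation}\label{grL}
\gr L=\sum_v\Ur(\ag_{\oa})\,\Ur(\ag_{\spa})\,v
\end{equation}
for finitely many weight vectors $v$.

Lifting a basis of $\ag$, we find that $L$ is spanned by the ordered monomials in finitely many elements of $\X$, applied to $\xi$. The weights of these elements are negative roots. So $g_\psi$ is bounded by a polynomial, and $\dim V^K\xi\ge g_\psi(K)$ for a suitable $V$. On the other hand, any $V$ satisfies $\dim V^K\xi\preceq g_\psi(K)$. Therefore
\begin{equation}\label{gk}
\GK L=\limsup_{K\to\infty}\frac{\log g_\psi(K)}{\log K}.
\end{equation}
By Proposition~\ref{prop:sep}, the function $g_\psi$ is bounded by a polynomial for unbalanced $\psi$ as well. Proposition~\ref{prop:step} now shows that {\em every sequence of steps terminates}.

For $\se^\st$ put $J_{\oa}=\{m+1,\dots,r\}$ if $N\ge3$, and $J_{\oa}=\varnothing$ if $N\le2$. For $\se^\op$ put $J_{\spa}=\{n+1,\dots,r\}$. These nodes give the simple roots of $\oa_N$ and $\spa_{2m}$, where in the second case $\al_r$ is doubled for odd $N$.

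\begin{lem}\label{lem:bounded}
Let $(\se,\kg)$ be $(\se^\st,\oa)$ or $(\se^\op,\spa)$. Suppose that a rational weight $\psi$ for $\se$ is $j$-dominant for all $j\in J_\kg$. Then the elements $\be$ with $L_\be(\psi)\ne0$ have finitely many projections to $\hg^*_\kg$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:local}(ii) we may assume that $\psi_j(u)=P_j(u-d_j)/P_j(u)$ for $j\in J_\kg$. By Proposition~\ref{prop:sep} we may also assume that $\psi$ is balanced, so that it corresponds to a module $L$.

For the fraction $(u-a-d_j)/(u-a)$ at the node $j$, the restriction of the character to $\{j\}\times\CC$ is a finite sum. This follows from Lemma~\ref{lem:chain}, with the single point $a$ if $\al_j$ is even and with the points $a,a+1/2$ if it is odd. By Proposition~\ref{prop:pos}, $L_{k\al_j}=0$ for large $k$. So the negative simple root vectors of $\kg$ are nilpotent on $\xi$. They are locally nilpotent on $L$, because their adjoint action on $\X$ is locally nilpotent.

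The projections of the weights of $L$ to $\hg^*_\kg$ thus form a set of integral weights which is invariant under the Weyl group of $\kg$. By \eqref{grL}, they are obtained from finitely many weights by subtracting positive roots of $\kg$. Only finitely many of them can be dominant, so the set is finite.
\end{proof}

\begin{defin}\label{def:depth}
Let $\psi$ be a rational weight for $\se^\st$. Its {\em orthogonal depth} $\de_{\oa}(\psi)$ is the length of a maximal sequence of steps at nodes of $J_{\oa}$ starting from $\psi$. Its {\em symplectic depth} $\de_{\spa}(\psi)$ is the length of a maximal sequence of steps at nodes of $J_{\spa}$ starting from $\psi^\op$.
\end{defin}

The depths do not depend on the choice of the sequences, because for every $p$
\begin{equation}\label{slice}
g_\psi^{J_{\oa},p}(K)\asymp K^{\de_{\oa}(\psi)},\qquad
g_{\psi^\op}^{J_{\spa},p}(K)\asymp K^{\de_{\spa}(\psi)}.
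\end{equation}
To see this, project the simple roots to the summand of $\hg^*$ complementary to $\hg^*_\kg$. Those at the nodes of $J_\kg$ go to zero, and the others go into an open half-space. Thus bounding the number of boxes outside $J_\kg$ amounts to confining this projection of the weight to a finite set. By Lemma~\ref{lem:bounded}, the function $g^{J_\kg,p}$ is then bounded for the last weight of a maximal sequence. Proposition~\ref{prop:step} gives \eqref{slice}.

A step at a node of $J_{\oa}$ can change the components of $\psi^\op$ at the nodes of $J_{\spa}$. The next lemma controls this effect.

\begin{lem}\label{lem:mono}
If $\psi\to\psi^+$ is a step at a node $i\in J_{\oa}$, then $\de_{\spa}(\psi)\le\de_{\spa}(\psi^+)$.
\end{lem}

\begin{proof}
Let $\psi^+=\psi Z_0$ on the line $\ell$. In the numbering for $\se^\op$, the simple root of $\oa_N$ at the node $i$ is $\ve_k-\ve_{k+1}$ with $k<n$, or $\ve_n$, or $\ve_{n-1}+\ve_n$. In the last two cases put $k=n$ and $k=n-1$, respectively. Define the weight $G$ for $\se^\st$ by requiring that $G^\op$ has the $k$-th component $u-z$ and all other components $1$. Its degree equals $1$ on $\ve_1,\dots,\ve_k$ and $0$ on the other basis vectors. Hence $\deg G_i=1$, and $G_i$ has an unmatched zero. Since $g_G\asymp g_{G^\op}=1$, Proposition~\ref{prop:step} shows that $G_i$ has no unmatched poles.

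A change of $z$ translates all zeros and poles of $G$. Choose $z$ so that the unmatched zero is a box $c-1$ of $\ell$ with $c\ll0$. Then Lemma~\ref{lem:exch} applies to $\om=GZ_c^{-1}$ and $\om^+=G$. Moreover, no cancellation between $\psi$ and $G$ occurs in the odd reflections, so $(\psi G)^\op=\psi^\op G^\op$. As $k\notin J_{\spa}$, we get $\de_{\spa}(\psi G)=\de_{\spa}(\psi)$.

We claim that $\de_{\spa}(\om)=0$. Suppose that $\om^\op\to\vp^\op$ is a step at a node of $J_{\spa}$. Since $g_\om\asymp K$, the function $g_\vp$ is bounded. This step does not change the degree on $\hg^*_{\oa}$, so $\deg\vp_i=\deg\om_i=-1$. Then $\vp_i$ has an unmatched pole, which contradicts Proposition~\ref{prop:step}.

By Lemma~\ref{lem:exch} and \eqref{compare}, there is a finite sum $f$ of exponentials with
\[
\ch^\op\big((\psi G)^\op\big)\le f\,\ch^\op\big((\psi^+)^\op\big)\,\ch^\op(\om^\op).
\]
Keep only the terms whose weights are combinations of the $\al_j$ with $j\in J_{\spa}$. The terms of the two characters on the right which contribute have a bounded number of boxes outside $J_{\spa}$. So \eqref{slice} gives $\de_{\spa}(\psi G)\le\de_{\spa}(\psi^+)+\de_{\spa}(\om)$, as required.
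\end{proof}

\subsection{The dimension formula}

\begin{thm}\label{thm:main}
Let $L=L(\la(u))$ be an irreducible highest weight representation of $\X(\osp_{N|2m})$ for the standard parity sequence, and define $\psi$ by \eqref{psi}. If some $\psi_i(u)$ is not rational, then $\GK L=\infty$. Otherwise
\[
\GK L=\de_{\oa}(\psi)+\de_{\spa}(\psi).
\]
More precisely, $\sum_{\hgt\be\le K}\dim L_\be$ lies between two positive constant multiples of $K^{\de_{\oa}(\psi)+\de_{\spa}(\psi)}$ for all $K\ge1$.
\end{thm}

\begin{proof}
The first claim is Proposition~\ref{prop:nonrat}. Let $\psi$ be rational and write $\de_{\oa},\de_{\spa}$ for its depths. By \eqref{gk} it is enough to prove that $g_\psi\asymp K^{\de_{\oa}+\de_{\spa}}$.

Let $\vp$ be the last weight of a maximal sequence of steps at nodes of $J_{\oa}$, so that $g_\psi\asymp K^{\de_{\oa}}g_\vp$. By Lemma~\ref{lem:bounded} and \eqref{compare}, the weights in $\ch^\op(\vp^\op)$ have finitely many projections to $\hg^*_{\oa}$. Hence $g_{\vp^\op}=g_{\vp^\op}^{J_{\spa},p}$ for some $p$, and \eqref{slice} gives $g_\vp\asymp K^{\de_{\spa}(\vp)}$. By Lemma~\ref{lem:mono} we have $\de_{\spa}(\vp)\ge\de_{\spa}$, which proves the lower bound.

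For the upper bound take one of the vectors $v$ in \eqref{grL}. All weights of $\Ur(\ag_{\oa})v$ have the same projection to $\hg^*_{\spa}$, and all weights of $\Ur(\ag_{\spa})v$ have the same projection to $\hg^*_{\oa}$. By \eqref{slice} and \eqref{compare}, the parts of these spaces of height at most $K$ have dimensions $O(K^{\de_{\oa}})$ and $O(K^{\de_{\spa}})$. Since the two algebras commute, $xv\otimes yv\mapsto xyv$ is a well-defined surjection
\[
\Ur(\ag_{\oa})v\otimes\Ur(\ag_{\spa})v\to\Ur(\ag_{\oa})\Ur(\ag_{\spa})v.
\]
The height of $xyv$ is at least that of $xv$ and of $yv$. So $g_\psi(K)=O(K^{\de_{\oa}+\de_{\spa}})$.
\end{proof}

The theorem covers all parity sequences. Indeed, Proposition~\ref{prop:nonrat} holds for any of them, and rational highest weights are converted to $\se^\st$ by \eqref{odd}.

\begin{remark}\label{rem:fd}
(i) A balanced weight is $j$-dominant if and only if the negative root vector for the even root $\al_j$ or $2\al_j$ is locally nilpotent on $L$. One direction was shown in the proof of Lemma~\ref{lem:bounded}. Conversely, an unmatched pole gives $L_{k\al_j}\ne0$ for all $k$ by Proposition~\ref{prop:line}, so the weights are not invariant under the reflection. Dominance at a given root therefore does not depend on the parity sequence in which that root is simple.

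Apart from rationality, the conditions of \cite[Thm~3.7]{m:rd} and \cite[Thm~1.1]{mr:rb} require dominance at each simple root of $\g_{\bar0}$, in a suitable parity sequence. They are thus equivalent to $\de_{\oa}=\de_{\spa}=0$. In this case Theorem~\ref{thm:main} recovers \cite[Thms~1.1 and~1.2]{hl:fd}.

(ii) Taking $p=0$ in \eqref{slice} gives a meaning to each summand. The number $\de_{\oa}$ is the growth exponent of the cyclic span of $\xi$ under the embedded Yangian $\X(\oa_N)$. The number $\de_{\spa}$ is that of the cyclic span of the highest vector for $\se^\op$ under the embedded Yangian for $\spa_{2m}$ or $\osp_{1|2m}$.

(iii) For $\osp_{4|2}$ no iteration is needed. The dimension is the total number of unmatched poles of the three functions $\psi_2$, $\psi_3$ and $\psi_3^\op$.
\end{remark}

\begin{cor}\label{cor:values}
The finite values of $\GK L(\la(u))$ are exactly the heights, with respect to the simple coroots, of the dominant elements of the coroot lattice of $\oa_N\oplus\spa_{2m}$. For $N\ge4$ the least positive value is $\min\{m,N-3\}$.
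\end{cor}

\begin{proof}
Each step in Definition~\ref{def:depth} adds a simple coroot to the degree, and a $j$-dominant weight has $\deg\psi_j\ge0$. For balanced $\psi$, the degrees of the last weights of the two sequences therefore add up to a dominant element of height $\de_{\oa}+\de_{\spa}$.

Conversely, let $\nu=\nu_{\oa}+\nu_{\spa}$ be dominant. Then $\nu_{\spa}$ takes values in $\ZZ_+$ on all simple roots for $\se^\st$. After applying the diagram automorphism of $\oa_{2n}$ if necessary, the same holds for $\nu_{\oa}$ and $\se^\op$. Choose separated weights $G$ and $H$ of degrees $\nu_{\spa}$ and $\nu_{\oa}$ such that $G$ and $H^\op$ are tuples of polynomials. Then $GH$ has degree $\nu$, and $g_{GH}$ is bounded by Proposition~\ref{prop:sep}.

Suppose that a weight has degree $\mu=\sum n_\al\al^\vee\ne0$, summed over the simple roots of $\g_{\bar0}$, with $n_\al\in\ZZ_+$. Then $n_\al>0$ and $\mu(\al)>0$ for some $\al$. The corresponding component, for $\se^\st$ or $\se^\op$, has an unmatched zero. So the weight results by a step from a weight of degree $\mu-\al^\vee$. Going back $\hgt\nu$ times from $GH$, we reach a balanced weight $\psi$ with $g_\psi\asymp K^{\hgt\nu}$.

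For a simple Lie algebra, the least nonzero dominant element of the coroot lattice is the coroot of the highest root. Its height is $m$ for $\spa_{2m}$ and $N-3$ for $\oa_N$ with $N\ge5$. It is $1$ for each summand of $\oa_4$.
\end{proof}

\section{Representations with linear highest weights}\label{sec:lin}

Let $N=2n$ with $n\ge2$. Following \cite[Sec.~4]{m:rd}, consider the highest weights
\begin{equation}\label{lin}
\la_i(u)=1+\la_iu^{-1}\quad(i=1,\dots,r),\qquad\la_{r+1}(u)=\frac{u-1}{u+\la_r-1}.
\end{equation}
We assume dominance at the even nodes for $\se^\st$. That is, $\la_{i+1}-\la_i\in\ZZ_+$ for $i<m$, and $(\la_{m+1},\dots,\la_r)$ is a partition. The number $\la_m\in\CC$ is arbitrary. By \cite[Thm~4.1]{m:rd}, the finite-dimensional modules in this family correspond to the Young diagrams in the $(m,n)$-hook.

The odd reflections recalled in Sec.~\ref{subsec:or} preserve the form \eqref{lin}. They replace a pair $(x,y)$ of adjacent parameters by $(y+1,x+1)$ if $x\ne y$, and leave it unchanged if $x=y$. Use this rule to move $\la_m,\la_{m-1},\dots,\la_1$ in turn past the $n$ even entries. Denote the resulting values of these $m$ entries by $\mu_1,\dots,\mu_m$, respectively. By Remark~\ref{rem:fd}(i) we have $\mu_j-\mu_{j+1}\in\ZZ_+$.

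\begin{thm}\label{thm:linear}
If $\la_m\notin\ZZ$, then $\GK L(\la(u))=m(m+1)$. If $\la_m\in\ZZ$, let $h$ be the number of indices $j$ with $\mu_j\ge j$. Then
\[
\GK L(\la(u))=\begin{cases}
h(2m-h+1)-1&\text{if $h\ge1$ and $\mu_h=h$},\\
h(2m-h+1)&\text{otherwise}.
\end{cases}
\]
\end{thm}

\begin{proof}
We have $\de_{\oa}=0$, so we only need to count the symplectic steps. Number the nodes of $J_{\spa}$ from the end, and put $k_j(u)=\psi^\op_{r+1-j}(c_{r+1-j}-u)$ for $j=1,\dots,m$, ignoring overall signs. The lines become the cosets of $2\ZZ$ for $j=1$ and of $\ZZ$ for $j\ge2$, in their usual order. By \eqref{Z}, a step at a pole $p$ of $k_j$ acts as follows.
\begin{itemize}
\item It multiplies $k_j$ by $(u-p)(u-p+2)$ if $j=1$, and by $(u-p)(u-p+1)$ if $j\ge2$.
\item It divides $k_{j+1}$ by $u-p$ if $j<m$.
\item It divides $k_{j-1}$ by $(u-p+1)(u-p+2)$ if $j=2$, and by $u-p+1$ if $j\ge3$.
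\end{itemize}
For $0\le t<m$ put $l=m-t$ and $\nu_j=\mu_{j+t}-t$. Say that the functions are in {\em state $t$} if
\begin{gather*}
k_1=\frac{u(u+1)}{(u-\nu_1)(u-\nu_1+1)},\qquad k_j=\frac{u-\nu_{j-1}}{u-\nu_j}\quad(2\le j\le l),\\
k_{l+1}=(u-\nu_l)(u-\nu_0+1)\quad\text{if }t\ge1,
\end{gather*}
and the remaining $k_j$ have no unmatched poles. State $m$ means that there are no unmatched poles at all. We begin in state $0$. In state $t<m$ there are three cases.

If $\nu_1\in-\ZZ_+$, then there are no unmatched poles and the process ends.

If $1-\nu_1\notin\ZZ_+$, then both poles of $k_1$ are unmatched. Make two steps at each of the nodes $1,\dots,l$ in turn. When the turn of $j\ge2$ comes, $k_j$ equals $(u-\nu_1+1)^{-1}(u-\nu_j)^{-1}$. For $t\ge1$ the function $k_{l+1}$ becomes $(u-\nu_0+1)/(u-\nu_1+1)$, which has no unmatched poles. These $2l$ steps lead to state $t+1$.

If $\nu_1=1$, we claim that the process ends after $2l-1$ steps. First make one step at each node $j=1,\dots,l$, at the pole $\nu_j$. This finishes the process if $l=1$. For $l\ge2$ put $\nu'_j=\nu_{j+1}-1\le0$. We now have
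\[
k_1=\frac{(u+1)^2}{(u-\nu'_1)(u-\nu'_1+1)},\qquad
k_j=\frac{u-\nu'_{j-1}}{u-\nu'_j}\quad(2\le j<l),\qquad k_l=u-\nu'_{l-1}.
\]
The only unmatched pole is the even number $p_1$ in $\{\nu'_1,\nu'_1-1\}$. Make one step at each node $j=1,\dots,l-1$, at the pole $p_j$, where $p_j=\min\{p_{j-1},\nu'_j\}$ for $j\ge2$. After its own step, $k_1$ has the unmatched zeros $-1$ and $p_1-2$, and $k_j$ with $2\le j<l$ has the unmatched zero $p_j-1$. As $p_{j+1}\le p_j\le0$, these zeros match or cancel the poles created by the next step. Likewise, the zero of $k_l$ matches or cancels its new pole $p_{l-1}$. This proves the claim.

Reaching state $t$ takes $2m+2(m-1)+\dots+2(m-t+1)=t(2m-t+1)$ steps. If $\la_m\notin\ZZ$, we reach state $m$. Otherwise the last state is the number $t$ of indices $j$ with $\mu_j>j$. The third case occurs exactly when $t<m$ and $\mu_{t+1}=t+1$, and then $h=t+1$. In all other situations $h=t$. The formulas now follow from Theorem~\ref{thm:main}.
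\end{proof}

For example, for $\osp_{4|2}$ the parameters $(-2,1,1)$, $(-1,1,1)$ and $(2,1,1)$ give $\mu_1=0$, $1$ and $4$. The Gelfand--Kirillov dimensions are $0$, $1$ and $2$, respectively.

\appendix

\section{Non-rational highest weights}\label{sec:app}

Here the parity sequence is arbitrary.

\begin{prop}\label{prop:nonrat}
If one of the series $\psi_i(u)$ in \eqref{psi} is not rational, then $\GK L(\la(u))=\infty$.
\end{prop}

\begin{proof}
Formulas \eqref{form} and \eqref{matel} remain valid for formal series. The form $\oint v(x)w(x)\psi_i(x)$ on $\CC[x]$ is nondegenerate, since $v\psi_i$ is a polynomial for any $v$ in its kernel. Hence its $k$-th tensor power is nondegenerate for each $k$. By averaging, so is the restriction of this power to the symmetric polynomials.

We use only the word $i\dots i$ of length $k$. Let $\Delta$ be the product of the denominators of the functions $\ga_{ii}(x_s-x_t)$ with $s<t$. Take a generic point $x^0\in\CC^k$ and a polynomial $w$ which equals $1$ at $x^0$ and vanishes at all other permutations of $x^0$. For symmetric polynomials $y$ and $y'$, formula \eqref{form} gives
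\[
B_\psi(y'w,\,yw\Delta)=\oint y\,y'\,W\prod_s\psi_i(x_s),
\]
where the polynomial $W$ does not depend on $y$ and $y'$. It is nonzero at $x^0$ and vanishes at the other permutations of $x^0$. We may replace $W$ by its symmetrization, which is therefore nonzero. It follows that the map $y\mapsto(yw\Delta)\,\xi$ is injective on the symmetric polynomials.

Choose $j$ with $b_{ji}\ne0$ and let $\tau$ be the coefficient of $u^{-2}$ in $\log\ka_j(u)$. By \eqref{rel} we have $[\tau,f_{i,s}]=b_{ji}f_{i,s+1}$. So $f_{i,s}\in V^{s+1}$, where $V$ is spanned by $1$, $\tau$ and $f_{i,0}$. Thus $V^K\xi$ contains $v\,\xi$ for all polynomials $v$ of degree at most $K-k$, and its dimension grows at least as fast as $K^k$. Since $k$ is arbitrary, the claim follows.
\end{proof}

\end{document}
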